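\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbb F}
\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\sL}{\mathscr L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
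\newcommand{\Talg}{T^{\mathrm{alg}}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Non-triviality of generalised Heegner cycles modulo $p$]
{On the non-triviality of generalised Heegner cycles modulo $p$
over Shimura curves: a Galois theoretic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an imaginary quadratic field in which an odd prime $p$ splits.
Burungale showed that the $p$-adic Abel-Jacobi images of generalised Heegner
cycles over a Shimura curve are non-trivial modulo $p$ along the anticyclotomic
$\Z_p$-extension of $K$, and that the associated $p$-adic L-function has
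$\mu$-invariant zero. We give a short proof. The independence of Serre-Tate
expansions behind these results is deduced from Goursat's lemma and the
Chebotarev density theorem. It needs neither Chai's rigidity theorem, nor any
case of the Tate conjecture, nor ergodic theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
A root number $-1$ forces a central L-value to vanish, and the conjectures of
Beilinson, Bloch and Kato then ask for a cycle with non-zero Abel-Jacobi image.
For an elliptic newform twisted by a Hecke character of an imaginary quadratic
field, generalised Heegner cycles are expected to answer the demand for most
twists. Burungale \cite{Bu} confirmed this over Shimura curves, in a form
modulo $p$. The purpose of this article is to simplify the proof. We state the
result here for Heegner points and in \S6.2 for all even weights.

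Let $p$ be an odd prime and fix embeddings of $\overline\Q$ in $\C$ and $\C_p$.
Normalise the valuation by $v_p(p)=1$. Let $K$ be an imaginary quadratic field
with ring of integers $\cO$, and put $\cO_c=\Z+c\cO$. Let
$f\in S_k(\Gamma_0(N),\epsilon)$ be a newform of weight $k\ge2$ with $p\nmid N$.
Write $N=N^+N^-$, where $N^+$ collects the primes split in $K$. The following
hypotheses of \cite{Bu} are in force throughout.
\begin{itemize}
\item[(ord)] $p\cO=\fp\bar\fp$ splits, with $\fp$ induced by the $p$-adic
embedding.
\item[(H1)] $N$ is square-free and no prime factor of $N$ ramifies in $K$.
\item[(H2)] $N^->1$ has an even number of prime factors.
\item[(H3)] $\epsilon$ is defined modulo $N^+$.
\item[(irr)] The mod $p$ Galois representation $\bar\rho_f$ is absolutely
irreducible.
\end{itemize}

Fix an ideal $\mathfrak N^+$ with $\cO/\mathfrak N^+=\Z/N^+\Z$. For $m\in\Z$,
let $\Sigma(m)$ be the set of Hecke characters $\chi$ which, as characters of
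the ideals prime to $\mathfrak N^+$, satisfy
\begin{equation}\label{chi}
\chi(\alpha\cO)=\epsilon(\alpha\bmod\mathfrak N^+)\,
\alpha^{k+m}\bar\alpha^{-m}.
\end{equation}
These are the central critical characters of infinity type $(k+m,-m)$ whose
conductor divides $\mathfrak N^+$. In particular the unramified ones are
included. Let $\Gamma\simeq\Z_p$ be the Galois group of the anticyclotomic
$\Z_p$-extension of $K$, and $\mathfrak X_0$ its group of finite order
characters. If $\nu\in\mathfrak X_0$ has conductor $p^n$, it induces a primitive
Dirichlet character $u\mapsto\nu([u])$ modulo $p^n$ (see \S5.2). Its normalised
Gauss sum is
\[
G(\nu)=p^{-n}\sum_{u\in(\Z/p^n\Z)^\times}\nu([u])\,e^{2\pi iu/p^n}.
\]

Let $B$ be the indefinite quaternion algebra of discriminant $N^-$. Let $f_B$ be
the Jacquet-Langlands transfer of $f$ to the Shimura curve of level
$\Gamma_1(N^+)$, scaled to be $p$-integral with non-zero reduction. When $k=2$,
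let $\Phi_f$ be the map from the Jacobian onto the abelian variety $B_f$
attached to $f_B$, and let $\omega_{B_f}$ be the differential that pulls back to
$\omega_{f_B}$. For $\eta\bN\in\Sigma(-1)$, where $\bN$ is the ideal norm, put
\[
P_f(\eta\nu)=\sum_{[\fa]\in\Pic\cO_{p^n}}(\eta\nu)(\fa)^{-1}\,\Phi_f(\Delta_\fa).
\]
Here the $\Delta_\fa$ are the conjugates of a Heegner point of conductor $p^n$,
moved to degree zero by the Hodge class.

\begin{thmA}
Let $k=2$ and $\eta\bN\in\Sigma(-1)$. As the order of $\nu\in\mathfrak X_0$ tends
to infinity,
\[
v_p\Big(G(\nu^{-1})\log_{\omega_{B_f}}P_f(\eta\nu)\Big)\longrightarrow0 .
\]
In particular, $P_f(\eta\nu)$ is non-torsion for all but finitely many $\nu$.
\end{thmA}

For $\chi\in\Sigma(m)$, let $L_p(f,\chi)$ be the anticyclotomic Rankin-Selberg
$p$-adic L-function of Brooks \cite{Br}, viewed as a measure on $\Gamma$. It is
the square of a measure $\sL_\chi$, whose definition we recall in \S5.2.
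Theorem A and its higher weight version follow from the next result.

\begin{thmB}
For all $k\ge2$, $m\in\Z$ and $\chi\in\Sigma(m)$, we have
$\mu(L_p(f,\chi))=\mu(\sL_\chi)=0$.
\end{thmB}

Together with Theorem \ref{main}, these statements give Theorems A, B, 5.7 and
6.2 of \cite{Bu}. The normalisation of the Gauss sum is left implicit there. The
remark in \S6.2 explains why ours is forced.

We outline the argument. Let $t$ be the Serre-Tate co-ordinate at a CM point, and
let $T\subset\Z_p^\times$ be the group of quotients $\alpha/\bar\alpha$ with
$\alpha\in\cO$ prime to $p$. A positive $\mu$-invariant gives a relation
$\sum_i\Phi_i(t^{u_i})=0$ among algebraic functions on the mod $p$ Shimura
curve, with the $u_i$ distinct modulo $T$. Our starting point is that the $u_i$
which occur have \emph{finite order} modulo $T$. Let $\Talg$ be the group of
$a\in\Z_p^\times$ for which $t\mapsto t^a$ is a branch of an algebraic
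correspondence. By comparing the $\ell$-adic monodromy at the two ends of the
correspondence, we extend the inclusion $T\subset K^\times$ to an injective
homomorphism
\[
\Talg\hookrightarrow K_\fl^\times
\]
for almost every split prime $\fl$. The Chebotarev density theorem then shows
that $\Talg/T$ is torsion-free. This makes the terms of the relation independent
in pairs, and a lemma on subalgebras of $\fsl_2^n$ makes them independent
altogether.

The non-vanishing of Heegner points in this tower, conjectured by Mazur, is due
to Cornut and Vatsal \cite{C,CV,V} and Aflalo and Nekov\'a\v r \cite{AN}. Their
proofs rest on Ratner's theorems. The reduction of $\mu=0$ to an independence of
power series originates with Sinnott \cite{S}. Hida \cite{Hi} brought it to
Serre-Tate co-ordinates, and Hsieh \cite{Hs} and Burungale \cite{Bu} applied it
to Rankin-Selberg L-functions. We keep this reduction. The separate treatment of
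the ramified primes in \S5 goes back to Cornut and Vatsal, and the computation in
\S6.1 follows Castella and Hsieh \cite{CH}.

The simplification lies mainly in the independence. In \cite{Hi} and \cite{Bu} it
is derived from a classification of Hecke stable subvarieties. That requires
Chai's rigidity theorem for formal tori \cite{Ch2}, the propagation of linearity
from one point to an open set \cite{Ch1}, and the isogeny theorem of Zarhin or of
de Jong. Jiang \cite{J} has since obtained far more general results of this kind,
using in addition the parabolicity theorem for $F$-isocrystals. None of these
tools is used here. In exchange, we prove the independence only for exponents of
finite order modulo $T$, which is all that Theorems A and B need. We also
dispense with the irreducibility of the Igusa tower and with Prasanna's
integrality criterion.

Goursat's lemma was applied to monodromy on products of modular curves by
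Edixhoven \cite{E}, and in characteristic $p$ by Edixhoven and Richard \cite{ER},
who conclude with Zarhin's theorem. See also Ohta \cite{O} for a related density
problem. The passage from pairs to tuples is Ribet's lemma \cite{R}, and
unipotent elements and twisted diagonals are prominent in \cite{CV}. We have not
found the embedding of $\Talg$, or its use in place of an isogeny theorem, in the
literature.

Sections 2 and 3 collect standard facts on Shimura curves and Serre-Tate theory.
The independence is proved in \S4, Theorem B in \S5, and Theorem A with its
higher weight version in \S6.

\medskip
\noindent\textbf{Notation.}
Put $\F=\overline\F_p$. Let $\cW\subset\C_p$ be a finite extension of $W(\F)$
which is a discrete valuation ring and over which $f_B$ and $\chi$ are defined.
Its maximal ideal is $\fm$. We view $K$ inside $\Q_p$ through $\fp$. We write $D$
for the product of the primes ramified in $K$, and $\fd$ for the ideal of norm
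$d$ when $d\mid D$. The integer $w=|\cO^\times|/2$ is prime to $p$ by (ord). The
symbol $\sim$ denotes equality up to a $p$-adic unit.

\section{Shimura curves}
\noindent
This section lists what we use about Shimura curves. References are
\cite[\S\S2--3]{Br}, \cite{Buz} and \cite{Kas}.

\subsection{Setup}
By a \emph{surface} we mean an abelian surface with an action of a fixed maximal
order $\cO_B$. Homomorphisms and subgroups respect this action. For
$\ell\nmid N^-$, a rank one idempotent of $\cO_B\otimes\Z_\ell\simeq M_2(\Z_\ell)$
halves the Tate module and the $\ell$-divisible group. For $\ell=p$ it also cuts
out a line bundle $\underline\omega$ of invariant differentials. We always work
with these halves. Likewise, the \emph{degree} of an isogeny means the square
root of its usual degree.

To have a fine moduli problem, let $M$ be the product of $N^+$ and a split prime
not dividing $6pN$. Choose $\mathfrak M\subset\mathfrak N^+$ with
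$\cO/\mathfrak M=\Z/M\Z$. Surfaces with a $\Gamma_1(M)$-structure $\kappa$ are
classified by a smooth proper curve over $\Z_p$ with geometrically connected
fibres. Let $X$ be its fibre over $\F$. Strong approximation and specialisation
of the fundamental group give the following.
\begin{itemize}
\item[(Mon)] The fundamental group of $X$ acts on the Tate modules through a
surjection onto $\prod_{\ell\nmid pMN^-}\SL_2(\Z_\ell)$.
\end{itemize}
In particular, for $d\mid D$ the cover $X_0(d)$ of $X$ classifying cyclic
isogenies of degree $d$ is irreducible.

\subsection{Modular forms}
A \emph{triple} $y=(A',\kappa',\iota')$ over a $p$-adically complete ring is an
ordinary surface with a level structure and an isomorphism $\iota'$ from
$\mu_{p^\infty}$ to the connected part of its $p$-divisible group. An \'etale
isogeny of degree prime to $M$ transports $\kappa'$ and $\iota'$ to its target.
Let $\omega_\can$ be the differential which $\iota'$ matches with the standard
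invariant differential of $\mathbb G_m$. We evaluate modular forms on triples by
means of $\omega_\can$. Then
\begin{equation}\label{weight}
f_B(A',b\kappa',u\iota')=\epsilon(b)u^kf_B(A',\kappa',\iota')
\qquad(b\in(\Z/M\Z)^\times,\ u\in\Z_p^\times).
\end{equation}
For $\ell\nmid pMN^-$, the operator $T_\ell$ is $\ell^{-1}$ times the sum over the
$\ell+1$ quotients of degree $\ell$.

The Hasse invariant $\Ha\in H^0(X,\underline\omega^{p-1})$ has at least one zero,
all its zeros are simple, and its value on every triple is $1$. For a rational
section $g$ of $\underline\omega^k$ on $X_0(d)$, put
\[
\phi_g=g^{p-1}/\Ha^k .
\]
This is a rational function on $X_0(d)$ whose value at a triple $y$ is
$g(y)^{p-1}$.

\section{Serre-Tate deformation space}
\noindent
In this section we fix a CM point and expand $f_B$ around its conjugates.

\subsection{Serre-Tate co-ordinate}
For a triple over $\F$, the trivialisation $\iota'$ and the canonical principal
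polarisation identify the $p$-divisible group with
$\mu_{p^\infty}\times\Q_p/\Z_p$. We use the theorem of Serre and Tate in the
following form (\cite[Thm.~2.1]{Ka}, \cite[\S4]{Br}).
\begin{itemize}
\item[(ST)] The deformations of a triple over $\F$ are classified by a parameter
$t\in\widehat{\mathbb G}_m$. Suppose that a homomorphism between the surfaces of
two triples over $\F$ acts by $b$ on $\mu_{p^\infty}$ and by $c$ on $\Q_p/\Z_p$.
It lifts to a homomorphism from the deformation with parameter $t$ to the one
with parameter $t'$ if and only if $t^b=(t')^c$.
\end{itemize}

Fix a triple $x=(A,\kappa,\iota)$ over $\cW$ with $\End A=\cO$, such that $\cO$
acts on $\mu_{p^\infty}$ through $\cO\subset\Z_p$ and $\kappa$ has image
$A[\mathfrak M]$. It is the canonical lift of its reduction $\bar x$, whose
endomorphism ring is also $\cO$. Let $x(t)$ be the universal deformation, over
$\cW[[t-1]]$. An element $\alpha\in\cO$ acts on $\Q_p/\Z_p$ by $\bar\alpha$. So
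if $\alpha$ is prime to $p$, then
\begin{equation}\label{lift}
\text{$\alpha$ lifts to an isogeny from the surface of $x(t)$ to that of
$x(t^{\alpha/\bar\alpha})$.}
\end{equation}

\subsection{Expansions at CM points}
Call an ideal of $\cO$ \emph{admissible} if it is integral and prime to $pMN^-$.
Sums over class groups are always taken over admissible representatives. For
admissible $\fa$, let $\fa\star x(t)$ be the quotient of $x(t)$ by the \'etale
subgroup lifting the $\fa$-torsion of $\bar x$. By (ST), it is the deformation of
$\fa\star\bar x$ with parameter $t^{1/\bN\fa}$. Define a power series $f_\fa$ and
a $\cW$-valued measure $\cF_\fa$ on $\Z_p$ by
\[
f_\fa(t)=f_B(\fa\star x(t))=\int_{\Z_p}t^y\,d\cF_\fa(y).
\]
By \eqref{lift}, the triple $\alpha\fa\star x(t)$ is
$\fa\star x(t^{\alpha/\bar\alpha})$ with its level structure and trivialisation
multiplied by $\alpha$. Hence \eqref{weight} gives
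\begin{equation}\label{equiv}
f_{\alpha\fa}(t)=\epsilon(\alpha\bmod\mathfrak N^+)\,\alpha^k
f_\fa(t^{\alpha/\bar\alpha}).
\end{equation}
Writing $\alpha$ as a quotient, we see that this holds for any
$\alpha\in K^\times$ such that $\fa$ and $\alpha\fa$ are admissible.

\section{Algebraic independence}
\noindent
This section contains the main argument. It takes place in characteristic $p$,
and its geometric inputs are (Mon) and \eqref{lift}.

\subsection{Formulation}
Let $R=\F[[t-1]]$ and let $\Omega$ be an algebraic closure of its fraction field.
For $a\in\Z_p^\times$, let $z_a\in X(R)$ be the reduction of $x(t^a)$ modulo
$\fm$. As a point of $X(\Omega)$ it is generic. Let $F_a\subset\Omega$ be its
field of definition, a copy of $\F(X)$. Extend the automorphism $t\mapsto t^a$ of
$R$ to an automorphism $\sigma_a$ of $\Omega$, so that $\sigma_bz_a=z_{ab}$.
Recall that
\[
T=\{\alpha/\bar\alpha:\ \alpha\in\cO\text{ prime to }p\}\subset\Z_p^\times .
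\]
By Hilbert's Theorem 90, $T$ consists of all elements of $K$ of norm one which
are units at $p$.

\begin{thm}\label{indep}
Let $a_1,\dots,a_n\in\Z_p^\times$ represent distinct elements of finite order in
$\Z_p^\times/T$. Then $F_{a_1}\cdots F_{a_n}$ has transcendence degree $n$ over
$\F$.
\end{thm}

The proof is completed in \S4.4.

\subsection{Unipotent monodromy}
Let $\ell\nmid pM$ be a prime split in $K$, and let $\fl$ be either prime above
it. Write $\alpha\mapsto\alpha_\fl$ for the embedding $K\to K_\fl=\Q_\ell$.
Identify the $\ell$-adic Tate module of $\bar x$ with $\Z_\ell^2$ so that
$\alpha\in\cO$ acts by
$\underline\alpha=\mathrm{diag}(\alpha_\fl,\bar\alpha_\fl)$. Since $R$ is
strictly henselian, the Tate module of each $z_a$ is then identified with
$\Z_\ell^2$ as well. By (Mon), the Galois action on it is a surjection
$\rho_a\colon\Aut(\Omega/F_a)\to\SL_2(\Z_\ell)$.

To a tuple $\mathbf a=(a_1,\dots,a_n)$ in $\Z_p^\times$ we attach the following.
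\begin{itemize}
\item The Zariski closure $Y(\mathbf a)\subset X^n$ of
$(z_{a_1},\dots,z_{a_n})$. It is irreducible, with function field
$F_{a_1}\cdots F_{a_n}$.
\item The image $\Pi(\mathbf a)\subset\SL_2(\Z_\ell)^n$ of
$\Aut(\Omega/F_{a_1}\cdots F_{a_n})$ under $(\rho_{a_i})_i$. It is a closed
subgroup, and we write $\fg(\mathbf a)\subset\fsl_2(\Q_\ell)^n$ for its Lie
algebra.
\end{itemize}
A finitely generated extension of the base field replaces the image of a Galois
representation by an open subgroup. So $\fg(\mathbf a)$ projects \emph{onto} the
Lie algebra of any subtuple, and in particular onto each factor $\fsl_2$. Also
$\fg(b\mathbf a)=\fg(\mathbf a)$ for $b\in\Z_p^\times$, because $\sigma_b$ is the
identity on the residue field of $R$ and so respects our bases of the Tate
modules.

For $g\in\GL_2(\Q_\ell)$, let $z_a[g]\in X(R)$ be obtained from $z_a$ by the
$\ell$-power quasi-isogeny which replaces the lattice $\Z_\ell^2$ by
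$g\Z_\ell^2$. Its specialisation $\bar x[g]\in X(\F)$ at $t=1$ does not depend on
$a$. Put
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
y(c)=\bar x[1+cE]\quad(c\in\Q_\ell).
\]
The upper right entry of $(1+cE)^{-1}\underline\alpha(1+cE)$ is
$c(\alpha_\fl-\bar\alpha_\fl)$. Thus $y(\ell^{-s})$ has endomorphism ring
$\cO_{\ell^s}$, and the set $Z=\{y(c):c\in\Q_\ell\}$ is infinite.

\begin{lm}\label{unip}
If $(c_1E,\dots,c_nE)\in\fg(\mathbf a)$, then
$(y(c_1),\dots,y(c_n))\in Y(\mathbf a)$. In particular, if
$\fg(\mathbf a)=\fsl_2^n$, then $Y(\mathbf a)=X^n$.
\end{lm}

\begin{proof}
Let $\varpi\equiv1\pmod M$ generate a positive power of $\fl$, and put
$\gamma=\varpi/\bar\varpi$. The isogeny \eqref{lift} attached to $\varpi$ has
$\ell$-power degree and preserves level structures. Hence
\[
z_a[g]=z_{a\gamma}[\underline\varpi g]=\sigma_\gamma(z_a[\underline\varpi g]).
\]
Moreover $\tau(z_a[g])=z_a[\rho_a(\tau)g]$ for $\tau\in\Aut(\Omega/F_a)$. As
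$Y(\mathbf a)$ is defined over $\F$, the set
\[
\{(g_i)_i\in\GL_2(\Q_\ell)^n:\ (z_{a_i}[g_i])_i\in Y(\mathbf a)(\Omega)\}
\]
is therefore stable under left multiplication by $\Pi(\mathbf a)$ and by
$(\underline\varpi,\dots,\underline\varpi)^{\pm1}$. It contains the identity, so
it contains the group which these generate. Since $\gamma_\fl\in\ell\Z_\ell$, the
element
\[
\big(\underline\varpi^s(1+c_iE)\underline\varpi^{-s}\big)_i
=\exp\big(\gamma_\fl^s\,(c_iE)_i\big)
\]
lies in $\Pi(\mathbf a)$ for large $s$. Thus $(z_{a_i}[1+c_iE])_i$ lies on
$Y(\mathbf a)$, and so does its specialisation at $t=1$. The last assertion
follows because $Z^n$ is dense in $X^n$.
\end{proof}

\subsection{Algebraic exponents}
Let $\Talg$ be the set of $a\in\Z_p^\times$ for which $Y(1,a)$ is a curve.
Equivalently, $\sigma_a$ preserves the algebraic closure of $F_1$ in $\Omega$. So
$\Talg$ is a group. It contains $T$, because the isogeny \eqref{lift} has degree
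prime to $p$, and so it and its target are defined over a finite extension of
$F_1$.

\begin{prop}\label{embed}
For each $\fl$ as in \S4.2, there is an injective homomorphism
$h\colon\Talg\to K_\fl^\times$ with $h(\gamma)=\gamma_\fl$ for all $\gamma\in T$.
\end{prop}

\begin{proof}
Let $a\in\Talg$. The algebra $\fg(1,a)$ maps onto both factors of
$\fsl_2\times\fsl_2$, and it is a proper subalgebra by Lemma \ref{unip}. Since
$\fsl_2$ is simple, Goursat's lemma shows that it is the graph of an
automorphism. This automorphism is conjugation by a unique
$h(a)\in\PGL_2(\Q_\ell)$.

Let $a,b\in\Talg$. Projecting $\fg(1,b,ab)$ to its three pairs of factors and
using $\fg(b,ab)=\fg(1,a)$, we get $h(ab)=h(a)h(b)$. Over a finite extension of
$F_1$, the isogeny \eqref{lift} intertwines $\rho_1$ and
$\rho_{\alpha/\bar\alpha}$. So $h(\alpha/\bar\alpha)$ is the class of
$\underline\alpha$. As $\Talg$ is commutative, its image centralises
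$\underline\varpi$, and hence lies in the diagonal torus of $\PGL_2(\Q_\ell)$.
The ratio of the diagonal entries identifies this torus with $K_\fl^\times$.

Suppose that $h(a)=1$. Then $(cE,cE)\in\fg(1,a)$ for all $c$. By Lemma
\ref{unip}, the irreducible curve $Y(1,a)$ contains $(y,y)$ for all $y$ in the
infinite set $Z$. So it is the diagonal. Thus $z_a=z_1$, which means that $t^a=t$
and $a=1$.
\end{proof}

\begin{prop}\label{torsionfree}
The group $\Talg/T$ is torsion-free.
\end{prop}

\begin{proof}
The primes $\fl$ of \S4.2 have density one among the primes of $K$. By the
Chebotarev density theorem, an irreducible polynomial over $K$ with a root in
every such $K_\fl$ is linear, since a transitive permutation group on more than
one letter has an element without fixed points.

Let $a\in\Talg$ satisfy $a^q=\gamma\in T$ with $q$ prime. By Proposition
\ref{embed}, the polynomial $U^q-\gamma$ has a root in every $K_\fl$. So it is
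reducible over $K$. As $q$ is prime, it has a root $\gamma_0\in K$. This root has
norm one and is a unit at $p$, so $\gamma_0\in T$. Dividing $a$ by $\gamma_0$, we
may assume that $a^q=1$. If $a\ne1$, the injectivity of $h$ puts a primitive
$q$-th root of unity in every $K_\fl$, and hence in $K$. Then $a$ is a root of
unity of $K$, so $a\in T$.
\end{proof}

\subsection{Independence}
\begin{proof}[Proof of Theorem \ref{indep}]
We may assume that $n\ge2$. For $i\ne j$, Proposition \ref{torsionfree} gives
$a_j/a_i\notin\Talg$. So $(z_{a_i},z_{a_j})$ is a generic point of $X^2$, and
$\fg(a_i,a_j)=\fsl_2^2$ by (Mon). Fix $i$. For each $j\neq i$, it follows that the
ideal $\mathfrak k_j\subset\fg(\mathbf a)$ of elements with zero $j$-th
co-ordinate maps onto the $i$-th factor. The iterated bracket of all the
$\mathfrak k_j$ with $j\ne i$ is contained in the $i$-th factor. It equals that
factor because $[\fsl_2,\fsl_2]=\fsl_2$. Hence $\fg(\mathbf a)=\fsl_2^n$, and
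Lemma \ref{unip} gives $Y(\mathbf a)=X^n$.
\end{proof}

\section{$\mu$-invariant of anticyclotomic $p$-adic L-functions}
\noindent
We prove Theorem B in \S5.3, after treating the $p$-depletion in \S5.1 and
recalling the $p$-adic L-function in \S5.2.

\subsection{$p$-depletion}
For a power series $H$ converging on the open unit disc around $t=1$, put
\[
H^\flat(t)=H(t)-\frac1p\sum_{\xi^p=1}H(\xi t).
\]
On measures this operation is restriction to $\Z_p^\times$. It commutes with
$t\mapsto t^u$ for $u\in\Z_p^\times$.

We recall the standard properties of the operators $U$ and $V$
(\cite[\S3.6 and Prop.~4.17]{Br}). The $p$-depletion
\[
f_B^\flat=f_B-a_p(f)Vf_B+\epsilon(p)p^{k-1}V^2f_B
\]
is a $p$-adic modular form of weight $k$. Its Serre-Tate expansions are obtained
by applying $\flat$ to those of $f_B$, so that
$f_\fa^\flat(t)=f_B^\flat(\fa\star x(t))$. Modulo $\fm$, and up to a diamond
operator, $V$ is $g\mapsto\Ha^{-k}\Fr^*g$. Here $\Fr\colon X\to X$ is the
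Frobenius morphism, of degree $p$.

\begin{lm}\label{genus}
Modulo $\fm$, every $f_\fa^\flat$ is algebraic over $F_1$, and the series
$\sum_{d\mid D}\chi(\fd)^{-1}f_\fd^\flat$ is not constant.
\end{lm}

\begin{proof}
Let $g$ and $g_1$ be the reductions of $f_B$ and $f_B^\flat$. Modulo $\fm$ we have
$(f_\fa^\flat)^{p-1}=\phi_{g_1}(\fa\star z_1)$, and the point $\fa\star z_1$ is
algebraic over $F_1$. This proves the first assertion.

Suppose that $\phi_g$ is constant. As $g\neq0$ and $\Ha$ has a simple zero, $p-1$
divides $k$ and $g$ is a multiple of $\Ha^{k/(p-1)}$. So $g$ has the same
non-zero value on all triples. Then $\epsilon\equiv1$ and
$a_\ell(f)\equiv1+\ell^{-1}\equiv1+\ell^{k-1}$ for almost all $\ell$. By the
theorems of Chebotarev and Brauer-Nesbitt, this contradicts (irr). Thus
$\deg\phi_g>0$. If $g_1$ were zero, $\phi_g$ would be a constant multiple of
$\phi_g\circ\Fr$, which has degree $p\deg\phi_g$. Hence $g_1\neq0$.

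Let $q$ be a prime with $dq\mid D$, and let $\pi_1,\pi_2\colon X_0(dq)\to X_0(d)$
be the source and the target of the isogeny of degree $q$. This isogeny
identifies $\pi_2^*\underline\omega$ with $\pi_1^*\underline\omega$ and matches
the Hasse invariants. Define sections of $\underline\omega^k$ over the ordinary
loci inductively by
\[
g_{dq}=\pi_1^*g_d+\chi(\mathfrak q)^{-1}\pi_2^*g_d .
\]
The expansion of $g_d$ at the point $z_1\to\fd\star z_1$ of $X_0(d)$ is the
reduction of $\sum_{e\mid d}\chi(\mathfrak e)^{-1}f_{\mathfrak e}^\flat$. Suppose
that $g_d\ne0$. Then this expansion is non-zero, because $X_0(d)$ is irreducible.
It corresponds to a measure on $\Z_p^\times$, whereas constants correspond to
measures supported at $0$. So neither the expansion nor $\phi_{g_d}$ is constant.

It remains to deduce that $g_{dq}\ne0$. Otherwise
$\phi_{g_d}\circ\pi_1=c\,\phi_{g_d}\circ\pi_2$ with $c\in\F^\times$. As $c$ is a
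root of unity, a positive power of $\phi_{g_d}$ takes a single value on all the
points reached from a given ordinary point by chains of isogenies of degree $q$.
There are infinitely many such points, since their endomorphism rings have
unbounded conductor. Thus $\phi_{g_d}$ is constant, a contradiction.
\end{proof}

\subsection{The $p$-adic L-function}
Let $\cG=\varprojlim\Pic\cO_{p^n}$. The group $\Pic\cO_{p^n}$ is the group of
fractional ideals of $\cO$ prime to $p$, modulo the $\alpha\cO$ with
$\alpha/\bar\alpha\equiv1\pmod{p^n}$. Hence every element of $\cG$ is a product
$[u][\fa]$ of the classes of a unit $u\in\Z_p^\times$ and of such an ideal $\fa$,
and
\begin{equation}\label{rel}
[u][\fa]=1\iff \fa=\alpha\cO\text{ and }u=\bar\alpha/\alpha
\text{ for some }\alpha\in K^\times .
\end{equation}
As $\fa$ runs over representatives of $\Pic\cO$ and $u$ over $\Z_p^\times$, each
element of $\cG$ is obtained $w$ times. The torsion subgroup $\cG_\tor$ is finite
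and $\Gamma=\cG/\cG_\tor$.

For $\chi\in\Sigma(m)$, define a $\cW$-valued measure $\sL_\chi$ on $\Gamma$ by
\begin{equation}\label{L}
\int_\Gamma\psi\,d\sL_\chi=\sum_{[\fa]\in\Pic\cO}\chi(\fa)^{-1}
\int_{\Z_p^\times}y^m\,\psi([y][\fa]^{-1})\,d\cF_\fa(y).
\end{equation}
By \eqref{chi}, \eqref{equiv} and \eqref{rel}, each term depends only on the
class of $\fa$.

To compare with \cite{Br}, let $\psi$ be a character of $\Gamma$ arising from an
unramified Hecke character of infinity type $(s,-s)$ with $m+s\ge0$. Then
$\psi([y])=y^s$. The Atkin-Serre operator $\theta$ acts as $t\,d/dt$ in a
Serre-Tate co-ordinate, so \eqref{L} becomes
\[
\sL_\chi(\psi)=\sum_{[\fa]\in\Pic\cO}(\chi\psi)(\fa)^{-1}(\bN\fa)^{-m-s}\,
(\theta^{m+s}f_B^\flat)(\fa\star x).
\]
The square of this sum is the value at $\chi\psi$ of the $p$-adic L-function of
Brooks \cite[\S8]{Br}. Infinitely many such $\psi$ exist, and they determine a
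measure on $\Gamma$. Thus $L_p(f,\chi)=\sL_\chi^2$. The relation with complex
L-values plays no role below.

\subsection{$\mu$-invariant}
\begin{proof}[Proof of Theorem B]
Since $\F[[\Gamma]]$ is a domain, it suffices to show that
$\sL_\chi\not\equiv0\pmod\fm$. For $\delta=[u][\fa]\in\cG$ with $\fa$ admissible,
put
\[
\Psi_\delta(t)=\chi(\fa)^{-1}u^{-m}f_\fa^\flat(t^u).
\]
By \eqref{chi}, \eqref{equiv} and \eqref{rel}, this depends only on $\delta$. The
map $\Z_p^\times\to\Gamma$ has finite kernel and open image. So we may apply
\eqref{L}, coefficient by coefficient, to the continuous function sending
$\gamma\in\Gamma$ to the sum of $z^{-m}t^z$ over the $z\in\Z_p^\times$ above
$\gamma$. The substitution $z=uy$ gives
\begin{equation}\label{trace}
\int_\Gamma\ \sum_{z\mapsto\gamma}z^{-m}t^z\ d\sL_\chi(\gamma)
=w\sum_{\delta\in\cG_\tor}\Psi_\delta(t).
\end{equation}

By \eqref{rel}, the classes $[\fd]$ with $d\mid D$ are distinct and form a
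subgroup $\cG_0\subset\cG_\tor$. They are the only classes of ideals in
$\cG_\tor$. Indeed, if $[\fb]^e=1$, then $\fb^e$ has a rational generator. So
$\fb=\bar\fb$, and $\fb$ is a rational multiple of some $\fd$.

Let $[u_i][\fa_i]$, for $1\le i\le n$, represent $\cG_\tor/\cG_0$, with $\fa_i$
admissible, $u_1=1$ and $\fa_1=\cO$. By \eqref{rel}, each $u_i$ has finite order
modulo $T$. If $u_i/u_j\in T$, the ratio of the two representatives is the class
of an ideal, and so $i=j$. Thus Theorem \ref{indep} applies to $u_1,\dots,u_n$.

Suppose that $\sL_\chi\equiv0$. Then \eqref{trace} reads
\[
\sum_{i=1}^n\Phi_i(t^{u_i})=0\ \text{ in }R,\qquad
\Phi_i=u_i^{-m}\sum_{d\mid D}\chi(\fd\fa_i)^{-1}f^\flat_{\fd\fa_i}\bmod\fm .
\]
By Lemma \ref{genus}, $\Phi_i(t^{u_i})$ is algebraic over $F_{u_i}$. So $\Phi_1$
is algebraic both over $F_1$ and over the compositum of $\F$ and the $F_{u_i}$
with $i\geq2$. Theorem \ref{indep} forces $\Phi_1\in\F$, which contradicts Lemma
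\ref{genus}.
\end{proof}

\section{Non-triviality of the $p$-adic Abel-Jacobi image modulo $p$}
\noindent
In \S6.1 we express $\sL_\chi(\nu)$ through generalised Heegner cycles, keeping
track of all powers of $p$. The non-triviality follows in \S6.2.

\subsection{$p$-adic Waldspurger formula}
Let $k=2r+2$ and $0\le j\le2r$. Let $\chi\in\Sigma(-1-j)$, so that $\chi$ has
infinity type $(k-1-j,1+j)$. An isogeny $\varphi\colon A\to A'$ of degree prime to
$MN^-$ defines a generalised Heegner cycle $\Delta_\varphi$, by projecting the
$r$-th power of its graph \cite[\S6]{Br}. For $r=0$ it is the point defined by
$A'$ minus the Hodge class. Take $\omega_A=\omega_\can$; any other integral
generator differs from it by a unit. Let $\eta_A$ be the dual vector in the other
$K$-eigenline of de Rham cohomology.

Let $C_j$ be the function on triples in characteristic zero obtained by pairing
the Coleman primitive of $\omega_{f_B}$ with $\omega_\can^j\eta_\can^{2r-j}$,
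where $\eta_\can$ is the unit root vector dual to $\omega_\can$. We use its
following known properties.
\begin{itemize}
\item[(AJ1)] $C_j$ satisfies \eqref{weight} with $2r-2j$ in place of $k$.
\item[(AJ2)] On each ordinary residue disc, $C_j$ is a convergent power series in
the Serre-Tate co-ordinate, and $\theta^{j+1}C_j=j!\,f_B$.
\item[(AJ3)] If $\varphi\colon A\to A'$ is \'etale, then
\[
AJ_p(\Delta_\varphi)(\omega_{f_B}\wedge\omega_A^j\eta_A^{2r-j})
=(\deg\varphi)^j\,C_j(A',\varphi\kappa,\varphi\iota).
\]
\end{itemize}
For $k=2$ these are immediate. In that case $C_0$ is the logarithm attached to
$\omega_{f_B}$, which is a primitive of $\omega_{f_B}=f_B\,dt/t$ on each ordinary
residue disc. For $k>2$ they are the computation of the Abel-Jacobi map by
Bertolini, Darmon and Prasanna \cite[\S\S3.7--3.8]{BDP}, carried over to Shimura
curves in \cite[\S\S7--8]{Br}. For isogenies of degree divisible by $p$, see the
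proofs of \cite[Thm.~4.9]{CH} and, on Shimura curves, of \cite[Thm.~6.4]{M}.

Let $\varphi_n\colon A\to A_n$ be a cyclic isogeny of degree $p^n$ with
$\End A_n=\cO_{p^n}$. Its kernel meets $A[\fp]$ trivially, so it is \'etale. For
admissible $\fa$, let $\Delta_\fa$ be the cycle attached to the composite
$A\to A_n\to A_n/A_n[\fa\cap\cO_{p^n}]$. For $\nu\in\mathfrak X_0$ of conductor
$p^n$, put
\[
S_j(\chi\nu)=\sum_{[\fa]\in\Pic\cO_{p^n}}(\chi\nu)(\fa)^{-1}\,\bN\fa\cdot
AJ_p(\Delta_\fa)(\omega_{f_B}\wedge\omega_A^j\eta_A^{2r-j}),
\qquad G_j(\nu)=p^{-nj}G(\nu).
\]

\begin{prop}\label{wald}
If $n\ge2$, then $\sL_\chi(\nu)\sim G_j(\nu^{-1})\,S_j(\chi\nu)/j!$.
\end{prop}

\begin{proof}
Put $H_\fa(t)=(\bN\fa)^{j+1}C_j(\fa\star x(t))/j!$. By (AJ2), and by (AJ1) and the
argument for \eqref{equiv},
\begin{equation}\label{H}
\Big(t\frac d{dt}\Big)^{j+1}H_\fa=f_\fa,\qquad
H_{\alpha\fa}(t)=\chi(\alpha\cO)H_\fa(t^{\alpha/\bar\alpha}).
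\end{equation}
The idempotent $\flat$ commutes with $t\,d/dt$. It also kills the polynomials in
$\log t$, and so it kills the kernel of $(t\,d/dt)^{j+1}$. Hence
\begin{equation}\label{Hflat}
H_\fa^\flat(t)=\int_{\Z_p^\times}y^{-1-j}t^y\,d\cF_\fa(y).
\end{equation}

The reduction of $\varphi_n$ is the quotient by the $\bar\fp^n$-torsion. Choose an
admissible $\fb$ in the ideal class of $\bar\fp^n$. Up to multiplying its level
structure and trivialisation by units, $(A_n,\varphi_n\kappa,\varphi_n\iota)$ is
then $\fb\star x(\zeta)$ for some $\zeta$. By (ST) we have $\zeta^{p^n}=1$, and
$\zeta$ has exact order $p^n$ because $\End A_n=\cO_{p^n}$. Now apply (AJ3) and
(AJ1), and translate the sum by $\fb$. This gives the first step of
\begin{align*}
\frac{S_j(\chi\nu)}{j!\,p^{nj}}
&\sim\sum_{[\fa]\in\Pic\cO_{p^n}}(\chi\nu)(\fa)^{-1}H_\fa(\zeta)\\
&=\frac1w\sum_{[\fa]\in\Pic\cO}(\chi\nu)(\fa)^{-1}
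\sum_{u\in(\Z/p^n\Z)^\times}\nu([u])^{-1}H_\fa(\zeta^u),
\end{align*}
and the second step follows from \eqref{H} and \eqref{rel}.

The value $(H_\fa-H_\fa^\flat)(\zeta^u)$ depends only on $u$ modulo $p^{n-1}$. As
$\nu$ is primitive, we may replace $H_\fa$ by $H_\fa^\flat$ in the inner sum. For
$y\in\Z_p^\times$ we have $\sum_u\nu([u])^{-1}\zeta^{uy}=\nu([y])\tau$, where
$\tau=\sum_u\nu([u])^{-1}\zeta^u$. So \eqref{Hflat} and \eqref{L} show that the
last line of the display is $w^{-1}\tau\,\sL_\chi(\nu)$. A primitive Gauss sum
modulo $p^n$ with $n\ge2$ has valuation $n/2$. Thus $G(\nu^{-1})\tau\sim1$, and
the proposition follows.
\end{proof}

\subsection{Non-triviality}
\begin{thm}\label{main}
Let $k=2r+2$, $0\le j\le2r$ and $\chi\in\Sigma(-1-j)$. There is an integer
$\lambda\ge0$ such that, for every $\nu\in\mathfrak X_0$ of sufficiently large
order $p^s$,
\[
v_p\bigg(\frac{G_j(\nu^{-1})}{j!}\,S_j(\chi\nu)\bigg)
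=\frac{\lambda}{p^{s-1}(p-1)} .
\]
In particular, this valuation tends to $0$ along every infinite subset of
$\mathfrak X_0$.
\end{thm}

\begin{proof}
Choose a generator $\gamma$ of $\Gamma$. By Theorem B and Weierstrass preparation,
$\sL_\chi$ is a unit of $\cW[[\Gamma]]$ times a distinguished polynomial in
$\gamma-1$, of degree $\lambda$ say. So
$v_p(\sL_\chi(\nu))=\lambda\,v_p(\nu(\gamma)-1)$ for large $s$. Now apply
Proposition \ref{wald}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $r=j=0$ and $\chi=\eta\bN$. Then
$S_0(\chi\nu)=\log_{\omega_{B_f}}P_f(\eta\nu)$, and the logarithm vanishes on
torsion points.
\end{proof}

\begin{remark}
(1) No formula for the Gauss sum is given in \cite{Bu}. Proposition \ref{wald}
shows that, up to units, $G_j$ is the only normalisation for which the $p$-adic
Waldspurger formula \cite[Thm.~6.1]{Bu} holds. With the bare sum in place of
$G_j$, the valuation in Theorem \ref{main} would increase by $n(j+1)$. Similarly,
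each class of $\Pic\cO_{p^n}$ has to be counted once. A sum over the ring class
group of conductor $N^+p^n$, as written in \cite{Bu}, repeats each term
$|(\Z/N^+\Z)^\times|$ times, and this factor must be removed when $p$ divides it.
Without reference to Gauss sums, the theorem says that
\[
v_p(S_j(\chi\nu)/j!)-n(j+\tfrac12)\longrightarrow0 .
\]

(2) The choice of Heegner points does not matter. Every surface with endomorphism
ring $\cO_{p^n}$ is the target of some $\varphi_n$ for a suitable $A$. There are
only finitely many $A$, and the proof applies to each of them.
\end{remark}

\end{document}
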